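# Sharp well-posedness for the Allen–Cahn–Ohta–Nakazawa system: rough data, critical dimension, and extinction of phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joo, Xu and Zhao proved global well-posedness of the Allen–Cahn–Ohta–Nakazawa system on $\mathbb T^3$ for $H^1$ data whose volumes satisfy $\omega_i\ne0,1$. We extend their theorem to $H^{3/4}$ data, to bounded data with no indicator component, and to the energy-critical dimension four. The solutions are smooth and converge to single equilibria. The exponent $3/4$ is optimal for smooth dependence on the data. We also prove that the volume condition is necessary: without it, a phase can become extinct in finite time and the equations can have no continuation. Once extinct phases are frozen, global existence and uniqueness hold for all volumes.

## 1. Introduction

### 1.1 The system

Let $\mathbb T^d$, $1\le d\le4$, be a rectangular flat torus. After rescaling, it has volume one. Put $f(u)=3u^2-2u^3$, and let $Gu$ be the mean-zero solution of $-\Delta Gu=u-\int u$. Fix:

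- a symmetric positive definite $m\times m$ matrix $A$;
- a symmetric positive semidefinite $m\times m$ matrix $\gamma$;
- a polynomial $V$ of degree four on $\mathbb R^m$ whose quartic part $V_4$ is positive away from $0$.

For $\phi:\mathbb T^d\to\mathbb R^m$ define
$$E(\phi)=\int\Big(\tfrac12A\nabla\phi:\nabla\phi+V(\phi)+\tfrac12\sum_{i,j}\gamma_{ij}f(\phi_i)\,Gf(\phi_j)\Big).$$
Its $L^2$ gradient is $P(\phi)=-A\Delta\phi+N(\phi)$, where
$$N_i(\phi)=\partial_iV(\phi)+v_i(\phi)f'(\phi_i),\qquad v_i(\phi)=\sum_j\gamma_{ij}Gf(\phi_j).$$
We study
$$\partial_t\phi_i+P_i(\phi)+\lambda_i(t)f'(\phi_i)=0,\qquad \int f(\phi_i)=\omega_i,\qquad 1\le i\le m. \tag{1}$$
The constraints determine the multipliers:
$$\lambda_i(\phi)=-\frac{\int\big[f''(\phi_i)\nabla\phi_i\cdot(A\nabla\phi)_i+N_i(\phi)f'(\phi_i)\big]}{\int f'(\phi_i)^2}. \tag{2}$$
The Allen–Cahn–Ohta–Nakazawa (ACON) system is the case $m=2$ with
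$$A=\epsilon\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\qquad V=\frac{W(\phi_1)+W(\phi_2)+W(1-\phi_1-\phi_2)}{2\epsilon},\qquad W(u)=18(u^2-u)^2 .$$

Write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and
$$M_\omega=\Big\{\phi\in H^1:\int f(\phi_i)=\omega_i\text{ for all }i\Big\}.$$

Call $\phi$ *regular* if no denominator in (2) vanishes, that is, if no component is an indicator function. Call a component *pure* if it is identically $0$ or identically $1$.

An indicator function $u\in H^{1/2}$ is pure. Indeed, Plancherel's theorem gives $\|u(\cdot+h)-u\|_1=\|u(\cdot+h)-u\|^2=o(|h|)$, so $\nabla u=0$. Thus an $H^{1/2}$ state with all $\omega_i\notin\{0,1\}$ is automatically regular.

A *strong solution* on $[0,T]$ is a function
$$\phi\in L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)$$
that satisfies (1) for a.e. $t$ with some real numbers $\lambda_i(t)$. Pure components are allowed, and no integrability of $\lambda$ is assumed.

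### 1.2 Previous results

The best well-posedness result for ACON that I know of is the following.

**Theorem (Joo–Xu–Zhao [1]).** *Let $d=3$, let $\gamma$ be positive definite, and let $\omega_1,\omega_2\notin\{0,1\}$. Every datum in $M_\omega$ generates a unique global weak solution of ACON in $L^\infty_{\rm loc}H^1\cap L^2_{\rm loc}H^2$. Its energy is nonincreasing.*

Their weak solutions are strong solutions in our sense, because $P_i(\phi)\in L^2_tL^2_x$ and $-\lambda_if'(\phi_i)$ is an orthogonal projection of $P_i(\phi)$. The condition on $\omega$ is imposed in [1] "for technical reasons".

Nonlinear volume constraints of this type go back to Golovaty [2]. Well-posedness and convergence are known for related scalar constrained flows [3, 4], and for multicomponent Allen–Cahn systems with linear constraints [5]. Rupp [6] proved a Łojasiewicz–Simon inequality on constraint manifolds. These works concern different problems and do not give the results below.

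### 1.3 New results

We allow the following spaces of data:
$$X=H^s\ \text{ with }\ d/4\le s\le1,\qquad\text{or}\qquad X=L^\infty\ \text{ with }\ s=0 .$$
Put
$$Z_T=C([0,T];H^s)\cap L^\infty(0,T;X)\cap L^2(0,T;H^{s+1}).$$
An *$X$-solution* on $[0,T]$ is a function in $Z_T$ that is regular at every time and solves the differential equation in (1) in distributions, with $\lambda$ given by (2).

**Theorem 1 (well-posedness and convergence).** *Let $d\le4$, let $\phi^0\in X$ be regular, and put $\omega_i=\int f(\phi_i^0)$.*

*(a) There is a unique maximal $X$-solution, defined on an interval $[0,T_*)$. It conserves $\omega$. For $t>0$ it is smooth and satisfies $\frac d{dt}E(\phi)=-\|\partial_t\phi\|^2$. For $T<T_*$, the solution map into $Z_T$ is real analytic on an $X$-neighbourhood of $\phi^0$.*

*(b) If $T_*<\infty$, then as $t\uparrow T_*$ the solution converges, in $L^2$ and weakly in $H^1$, to a state in $M_\omega$ with a pure component.*

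*(c) If all $\omega_i\notin\{0,1\}$, then $T_*=\infty$. Moreover, there are a smooth equilibrium $\phi^\infty$ and $\alpha>0$ such that $\|\phi(t)-\phi^\infty\|_{C^k}\le C_kt^{-\alpha}$ for all $k$ and all $t\ge1$.*

The case $d=3$, $X=H^1$ contains the theorem of [1]. Note that $H^{d/4}$ is the largest space $H^s$ contained in $L^4$, which is where the denominator of (2) is finite.

**Theorem 2 (the exponent $3/4$ is optimal).** *Let $d=3$, $0\le s<3/4$ and $T>0$, and let $\psi$ be a constant regular state. No $C^5$ map from an $H^s$-neighbourhood of $\psi$ to $C([0,T];H^s)$ agrees with the solutions of Theorem 1 for smooth regular data on their intervals of existence.*

**Theorem 3 (the volume condition is necessary).** *Let $d=3$ and $\omega_1\in\{0,1\}$. Let $\psi\in M_\omega\cap H^2$ have $\psi_1\equiv\omega_1$ and no other pure component. There are $C,\sigma_0>0$ such that the following holds whenever $\phi^0\in M_\omega$ and*
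$$\sigma:=\|\phi^0-\psi\|+\|\phi^0-\psi\|_{H^1}^2\le\sigma_0 .$$

*(a) If $\phi^0$ is regular, then $T_*\le C\sigma^2$, and $\phi_1(t)\to\omega_1$ in $L^2$ as $t\uparrow T_*$.*

*(b) If $P_1(\psi)\not\equiv0$, then no strong solution with datum $\phi^0$ exists on $[0,T]$ for any $T>C\sigma^2$.*

**Corollary.** *For ACON on $\mathbb T^3$, every datum in $M_\omega$ has a global strong solution if and only if $\omega_1,\omega_2\notin\{0,1\}$. Otherwise global existence fails on a relatively open subset of $M_\omega$ that contains smooth regular data.*

To treat all volumes, one must therefore drop the equation of an extinct phase. Consider functions
$$\phi\in L^\infty_{\rm loc}([0,\infty);H^1)\cap H^1_{\rm loc}([0,\infty);L^2)$$
with $\phi(t)\in M_\omega$ for all $t$ and $\phi(t)\in H^2$ for a.e. $t$. Let $\tau_i\in[0,\infty]$ be the first time at which $\phi_i$ is pure. Call $\phi$ a *solution with extinction* if, for each $i$, the $i$-th equation in (1) holds for a.e. $t<\tau_i$, and $\phi_i(t)\equiv\omega_i$ for $t\ge\tau_i$.

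**Theorem 4 (all volumes).** *Let $d\le4$. For every $\omega\in\mathbb R^m$ and every $\phi^0\in M_\omega$ there is exactly one solution with extinction. Its energy is nonincreasing, and it is smooth for $t\notin\{0,\tau_1,\dots,\tau_m\}$.*

*For $d=3$ it is a gradient flow of $E|_{M_\omega}$, also after extinction. Precisely, for a.e. $t$ there is $C$ such that*
$$E(\psi)\ge E(\phi(t))-\langle\partial_t\phi(t),\psi-\phi(t)\rangle-C\|\psi-\phi(t)\|^2$$
*for all $\psi\in M_\omega$ sufficiently close to $\phi(t)$ in $L^2$.*

Theorem 2 concerns smooth dependence; it does not assert nonexistence below $3/4$. In Theorem 4, irreversibility of extinction is part of the definition.

The main new tool is Lemma 7, a lower bound for the constrained gradient near a singular point of $M_\omega$. Its proof uses a Hamiltonian identity on slices, of the kind studied by Gui [7]. We also use the critical contraction method of Fujita–Kato [8], Lions's nonvanishing argument [9], Bourgain's test for nonsmoothness of a flow map [10], and Simon's convergence argument [11].

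## 2. Preliminary estimates

We use the embeddings $H^{d/4}\subset L^4$, $H^{d/3}\subset L^6$ and $H^{d/8}\subset L^{8/3}$. The operator $G$ is convolution with an integrable kernel. Since $d\le4$, it maps $L^{4/3}$ to $H^1$ and $L^{3/2}$ to $L^6$.

The energy is a continuous polynomial on $H^1$ and satisfies $E(\phi)\ge c\|\phi\|_{H^1}^2-C$. It is weakly lower semicontinuous: use Fatou's lemma for $V$, and convexity in $f(\phi)\in L^{4/3}$ for the nonlocal term. Interpolation gives
$$\|u\|_6^3\le C\|u\|_{H^1}^2\|u\|_{H^2},\qquad \|u\|_3^2\le C\|u\|^{2/3}\|u\|_{H^1}^{4/3}. \tag{3}$$

Let $\|\phi\|_4,\|\psi\|_4\le R$, and put $w=\phi-\psi$ and $B=1+|\phi|+|\psi|$. By Hölder's inequality,
$$\|v(\phi)-v(\psi)\|_6\le C\|B^2w\|_{3/2}\le C_R\|w\|_6,$$
$$\|v(\phi)-v(\psi)\|_4\le C\|B^2w\|_{4/3}\le C_R\|B\|_6\|w\|_3 .$$
In particular $\|v(\psi)\|_6\le C_R\|\psi\|_6$. Pointwise,
$$|N(\phi)-N(\psi)|\le C\big(B^2+B|v(\psi)|\big)|w|+CB^2|v(\phi)-v(\psi)|.$$
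Therefore
$$\|N(\phi)-N(\psi)\|\le C_R\|B\|_6^2\|w\|_6,\qquad |\langle N(\phi)-N(\psi),w\rangle|\le C_R\|B\|_6^2\|w\|_3^2. \tag{4}$$
We also have $\|N(\phi)\|\le C_R(1+\|\phi\|_6^3)$ and $\|N(\phi)\|_{4/3}\le C_R$.

If $\phi,\psi\in M_\omega$, Taylor's formula and the constraint give
$$\Big|\int f'(\phi_i)w_i\Big|\le C\int B|w|^2. \tag{5}$$

By (3) and (4), the maps $P$ and $f'$ are continuous from $L^2_tH^2\cap H^1_tL^2$ to $L^2_tL^2$. Smooth approximation therefore justifies the chain rule for $E$ and for $\int f(\phi_i)$ in this class. Hence every strong solution satisfies $\int f'(\phi_i)\partial_t\phi_i=0$ for a.e. $t$, and
$$E(\phi(t))+\int_0^t\|\partial_t\phi\|^2=E(\phi(0)). \tag{6}$$

**Lemma 5.** *If $\phi\in H^2$ and $\|\phi\|_{H^1}\le R$, then $\|\phi\|_{H^2}\le C_R(1+\|P(\phi)\|)$.*

*Proof.* For $d\le3$ this follows from $\|N(\phi)\|\le C_R$.

Let $d=4$ and suppose the estimate fails. Then there are $\phi^n$, bounded in $H^1$, with $\rho_n=\|\Delta\phi^n\|\to\infty$ and $\|P(\phi^n)\|=o(\rho_n)$. The bound on $N$ forces $\|\phi^n\|_6^3\ge c\rho_n$. On the torus dilated by $\rho_n$, set
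$$U^n(y)=\rho_n^{-1}\phi^n(y/\rho_n),\qquad \Psi^n_j(y)=\rho_n^{-1}\big(Gf(\phi_j^n)\big)(y/\rho_n).$$
Both sequences are bounded in $L^4$, and their gradients are bounded in $L^2$. Moreover $\|D^2U^n\|=1$ and $\|U^n\|_6\ge c$.

Tile the dilated torus by boxes $Q$ with side lengths in $[1,2]$. Sobolev's inequality gives
$$\sum_Q\|U^n\|_{L^6(Q)}^4\le C\sum_Q\big(\|U^n\|_{L^4(Q)}^4+\|D^2U^n\|_{L^2(Q)}^4\big)\le C.$$
Hence $c\le\|U^n\|_6^6\le C\max_Q\|U^n\|_{L^6(Q)}^2$.

After translating and passing to a subsequence, $U^n\to U\not\equiv0$ weakly in $H^2_{\rm loc}(\mathbb R^4)$ and strongly in $L^p_{\rm loc}$ for all $p<\infty$. Also $\Psi^n\rightharpoonup\Psi$ in $H^1_{\rm loc}$. The limits lie in $L^4(\mathbb R^4)$ and have gradients in $L^2$.

The rescaled function $\rho_n^{-3}P(\phi^n)(\cdot/\rho_n)$ has $L^2$ norm $\|P(\phi^n)\|/\rho_n\to0$. The limit equations are thus
$$-(A\Delta U)_i+\partial_iV_4(U)-6(\gamma\Psi)_iU_i^2=0,\qquad -\Delta\Psi_i=-2U_i^3 .$$
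All nonlinear terms lie in $L^{4/3}$. By density, we may test the first equation with $U_i$ and the second with $(\gamma\Psi)_i$. This gives
$$\int_{\mathbb R^4}\big(A\nabla U:\nabla U+4V_4(U)+3\gamma\nabla\Psi:\nabla\Psi\big)=0 .$$
Hence $U=0$, a contradiction. ∎

Put $\delta(u)=\min(\|u\|,\|u-1\|)$ and
$$\mathcal K_R=\{\phi:\ \|\phi\|_{H^1}\le R,\ \ \delta(\phi_i)\ge1/R\text{ for all }i\}.$$

**Lemma 6.** *Let $\phi\in H^2$ with $\|\phi\|_{H^1}\le R$, and suppose $\delta(\phi_i)\ge1/R$ for a given $i$. Then $\|f'(\phi_i)\|\ge c_R>0$, and for all $\mu\in\mathbb R$,*
$$|\mu|\le C_R\big(1+\|P_i(\phi)+\mu f'(\phi_i)\|\big).$$

*Proof.* The set $\{u:\|u\|_{H^1}\le R,\ \delta(u)\ge1/R\}$ is compact in $L^2$, and $f'(u)\not\equiv0$ on it. For smooth $\zeta$, the map $u\mapsto\int f'(u)\zeta$ is continuous on $L^2$. So there are finitely many smooth $\zeta_k$ with $\max_k|\int f'(u)\zeta_k|\ge1$ on this set. Since $|\langle P_i(\phi),\zeta_k\rangle|\le C_R$, both claims follow by testing with the $\zeta_k$. ∎

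By Lemmas 5 and 6, at any time when $\phi\in\mathcal K_R\cap H^2$ and (1) holds,
$$\|\phi\|_{H^2}+|\lambda|\le C_R(1+\|\partial_t\phi\|). \tag{7}$$

## 3. Local theory

Write the equation as $\partial_t\phi-A\Delta\phi=F(\phi)$, where $F_i(\phi)=-N_i(\phi)-\lambda_i(\phi)f'(\phi_i)$. In this section functions may be complex valued, with (2) read without complex conjugation.

Set $Y=H^{1+s/2}$ and $q=2/(2-s)$. Let $S=L^2$ if $X=H^s$, and $S=L^\infty$ if $X=L^\infty$. By interpolation,
$$Z_T\subset L^{2q}(0,T;Y)\cap L^{2/s}(0,T;H^{2s})\cap C([0,T];L^4),$$
with constants independent of $T$.

**Linear estimate.** For $T\le1$, the solution of $\partial_tu-A\Delta u=h$ satisfies
$$\|u\|_{Z_T}\le C\big(\|u(0)\|_X+\|h\|_{L^q(0,T;S)}\big). \tag{8}$$
To see this, test with $(1-\Delta)^su$. Since $1/q+s/2=1$, the forcing contributes at most $\|h\|_{L^qL^2}\|u\|_{L^{2/s}H^{2s}}$. When $X=L^\infty$, use in addition that $e^{tA\Delta}$ is bounded on $L^\infty$, as one sees by diagonalizing $A$.

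**Nonlinear estimate.** Suppose that $\phi$ and $\psi$ both satisfy
$$\|\phi\|_X\le R,\qquad \Big|\int f'(\phi_i)^2\Big|\ge1/R\quad\text{for all }i. \tag{9}$$
With $w=\phi-\psi$ and $K=1+\|\phi\|_Y+\|\psi\|_Y$, we claim that
$$\|F(\phi)\|_S\le C_RK^2,\qquad \|F(\phi)-F(\psi)\|_S\le C_R\big(K^2\|w\|_X+K\|w\|_Y\big). \tag{10}$$

Under (9), the functions $f'(\phi_i)$ and $f'(\phi_i)/\int f'(\phi_i)^2$ are bounded in $S$ and depend on $\phi\in X$ in a Lipschitz way. It therefore suffices to estimate $N$ and the gradient integral in (2).

Let $X=H^s$. Since $f''$ is affine and $s/2\ge d/8$, the gradient integral is controlled by
$$\int|u_1||\nabla u_2||\nabla u_3|\le\|u_1\|_4\|\nabla u_2\|_{8/3}\|\nabla u_3\|_{8/3}\le C\|u_1\|_X\|u_2\|_Y\|u_3\|_Y .$$
Next, $\frac s3+\frac23(1+\frac s2)\ge\frac{4s}3\ge\frac d3$, so $\|u\|_6\le C\|u\|_X^{1/3}\|u\|_Y^{2/3}$. Thus $\|N(\phi)\|\le C_RK^2$, and (4) gives
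$$\|N(\phi)-N(\psi)\|\le C_R\big(K^2\|w\|_X\big)^{1/3}\big(K\|w\|_Y\big)^{2/3}.$$
This proves (10) for $X=H^s$.

Let $X=L^\infty$. Then $N$ is Lipschitz on bounded subsets of $L^\infty$. With $J=\|\nabla\phi\|+\|\nabla\psi\|$, formula (2) directly gives the stronger bounds
$$\|F(\phi)\|_\infty\le C_R(1+J^2),\qquad \|F(\phi)-F(\psi)\|_\infty\le C_R\big((1+J^2)\|w\|_\infty+J\|\nabla w\|\big). \tag{11}$$

**Contraction.** Let $\phi^0\in X$ be real and regular, and put $\ell=e^{tA\Delta}\phi^0$. For small $\rho>0$, choose $T$ so small that
$$\big\|1+\|\ell\|_Y\big\|_{L^{2q}(0,T)}+\sup_{t\le T}\|\ell(t)-\phi^0\|_4\le\rho .$$
On the closed ball of radius $\rho$ about $\ell$ in $Z_T$, condition (9) holds with $R$ independent of $\rho$, and $\|K\|_{L^{2q}}\le C\rho$. For $\|\tilde\phi^0-\phi^0\|_X<\rho^2$ define
$$\mathcal T\phi(t)=e^{tA\Delta}\tilde\phi^0+\int_0^te^{(t-t')A\Delta}F(\phi(t'))\,dt'.$$
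By (8) and (10), we have $\|\mathcal T\phi-\ell\|_{Z_T}\le C\rho^2$ on this ball, and $\mathcal T$ has Lipschitz constant $C\rho$. For small $\rho$ it has a fixed point.

The map $F$ is built from continuous polynomial maps and inversion in $C[0,T]$. So the Picard iterates are holomorphic in $\tilde\phi^0$, and so is their uniform limit. Real data give real solutions.

Any two $X$-solutions on $[0,T]$ satisfy (9) for some $R$, by continuity in $L^4$. Since $\|K\|_{L^{2q}}$ is small on short intervals, (8) and (10) give uniqueness. We obtain a unique maximal $X$-solution.

## 4. Proof of Theorem 1

**Step 1: continuation for $X=H^1$.** Here $q=2$, so $\partial_t\phi\in L^2_tL^2$. By (2), $\int f'(\phi_i)\partial_t\phi_i=0$. Hence the $H^1$-solutions are exactly the strong solutions that are regular at all times.

By (6), $\phi$ is bounded in $H^1$ and $\partial_t\phi\in L^2(0,T_*;L^2)$. If $T_*<\infty$, then $\phi(t)$ has a limit in $L^2$. It also converges in $L^3$ and weakly in $H^1$, so the limit lies in $M_\omega$.

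If the limit were regular, then $\phi([0,T_*])\subset\mathcal K_R$ for some $R$. By (7), $\phi$ would be a strong solution on $[0,T_*]$, and Section 3 would extend it. This proves (b) for $X=H^1$.

**Step 2: smoothing.** Let $\phi,\psi$ be strong solutions in $M_\omega\cap\mathcal K_R$, with multipliers $\lambda,\mu$, and let $w=\phi-\psi$. Test the difference of the equations with $w$. Use (4), and apply (5) to each multiplier term separately:
$$\tfrac12\tfrac d{dt}\|w\|^2+c\|\nabla w\|^2\le C_R\|B\|_6^2\|w\|_3^2+C(|\lambda|^2+|\mu|^2)\|w\|^2 .$$
By (3), Young's inequality and (7),
$$\tfrac d{dt}\|w\|^2\le C_R\big(\|B\|_6^6+|\lambda|^2+|\mu|^2\big)\|w\|^2\le C_R\big(1+\|\partial_t\phi\|^2+\|\partial_t\psi\|^2\big)\|w\|^2 .$$
By (6), the last coefficient has integral at most $C_R$ on intervals of length at most one.

Suppose $\phi\in\mathcal K_R$ on $[t_0,t_1]$, and let $0<\tau\le1$ and $t_0+\tau\le t<t_1$. Apply Gronwall's lemma with $\psi=\phi(\cdot+h)$, and average over the starting time:
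$$\|\phi(t+h)-\phi(t)\|^2\le\frac{C_R}\tau\int_{t-\tau}^t\|\phi(t'+h)-\phi(t')\|^2\,dt'\le\frac{C_Rh^2}\tau .$$
Thus $\|\partial_t\phi\|$ is bounded on $[t_0+\tau,t_1]$. By (7), so are $\|\phi\|_{H^2}$ and $|\lambda|$. Hence $F(\phi)$ is bounded in every $L^p$ with $p<\infty$.

Diagonalize $A$ and apply the interior $L^p$ estimates for the heat equation. They bound $\phi$ in the parabolic Hölder space $C^{1+\nu}$, $0<\nu<1$. If $\phi$ is bounded in the parabolic space $C^{k+\nu}$ with $k\ge1$, then (2) and Lemma 6 bound $F(\phi)$ in $C^{k-1+\nu}$. Schauder estimates then bound $\phi$ in $C^{k+1+\nu}$ on a slightly smaller interval.

Consequently $\phi$ is smooth for $t>t_0$. On $[t_0+\tau,t_1]$, each derivative has a bound depending only on its order, $R$ and $\tau$.

**Step 3: rough data.** Let $\phi$ be a maximal $X$-solution. There are arbitrarily small $t_0>0$ with $\phi(t_0)\in H^1$. We claim that after $t_0$ it coincides with the maximal $H^1$-solution starting from $\phi(t_0)$.

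If $X=H^s$, that $H^1$-solution is also an $X$-solution, so the two agree by uniqueness. By Step 1, it cannot stop while $\phi$ is regular.

If $X=L^\infty$, fix $T<T_*$. Then $\lambda\in L^1(0,T)$. Spatial translates of $\phi$ solve the equation with the same multipliers. So $w=\phi(t,x+h)-\phi(t,x)$ satisfies
$$\|\partial_tw-A\Delta w\|\le C(1+|\lambda|)\|w\| .$$
Gronwall's lemma gives $\|w(t)\|\le C|h|$ on $[t_0,T]$, that is, $\phi\in L^\infty(t_0,T;H^1)$. By (11), $F(\phi)$ is bounded, so $\phi$ is an $H^1$-solution there. Conversely, the $H^1$-solution is smooth after $t_0$, so it continues $\phi$ as an $L^\infty$-solution for as long as it exists. The claim follows.

Conservation of $\omega$ extends to $t=0$ by continuity in $L^4$. The orbit over $[t_0,T]$ is compact in $X$, so the solution map on $[0,T]$ is obtained by composing finitely many of the analytic maps of Section 3. This proves (a) and (b).

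**Step 4: convergence.** Suppose all $\omega_i\notin\{0,1\}$. By (b), $T_*=\infty$. For $t\ge t_0$ the orbit is bounded in $H^1$, and for $a\in\{0,1\}$,
$$|\omega_i-a|\le\int|f(\phi_i)-f(a)|\le C\|\phi_i-a\| .$$
So the orbit stays in some $\mathcal K_R$. By Step 2, it is bounded in every $C^k$ for $t\ge1$. By (6), there are $t_n\to\infty$ such that $\partial_t\phi(t_n)\to0$ and $\phi(t_n)$ converges smoothly to an equilibrium $\phi^\infty$.

We use the following case of [12, Theorem 1]. Let $\mathcal L$ be real analytic on a Hilbert space $\mathcal X$, and let $x_\infty$ be a critical point at which $\mathcal L'':\mathcal X\to\mathcal X^*$ is Fredholm of index zero. Then, for some $c>0$ and $\theta\in[\frac12,1)$,
$$\|\mathcal L'(x)\|_{\mathcal X^*}\ge c|\mathcal L(x)-\mathcal L(x_\infty)|^\theta\quad\text{near }x_\infty .$$
We may take $\theta>\frac12$.

Apply this on $H^1\times\mathbb R^m$ to the continuous polynomial
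$$\mathcal L(\phi,\mu)=E(\phi)+\sum_i\mu_i\Big(\int f(\phi_i)-\omega_i\Big)$$
at $(\phi^\infty,\lambda(\phi^\infty))$. Since $\phi^\infty$ is smooth, the Hessian is a compact perturbation of the isomorphism $(w,\mu)\mapsto(w-A\Delta w,\mu)$.

Along the flow, $\mathcal L=E$ and $\mathcal L'=(-\partial_t\phi,0)$. By the $C^k$ bounds, $L^2$-closeness of $\phi(t)$ to $\phi^\infty$ implies closeness of $(\phi,\lambda(\phi))$ to the critical point in $H^1\times\mathbb R^m$. Put $h(t)=E(\phi(t))-E(\phi^\infty)\ge0$. There is then $\varepsilon>0$ such that
$$h^\theta\le C\|\partial_t\phi\|\quad\text{whenever }t\ge1\text{ and }\|\phi(t)-\phi^\infty\|\le\varepsilon .$$

If $h$ vanishes at some time, the solution is stationary from then on. Otherwise $-(h^{1-\theta})'\ge c\|\partial_t\phi\|$ in this ball. The length travelled inside the ball after $t_n$ is thus at most $Ch(t_n)^{1-\theta}$, so for large $n$ the orbit never leaves it. Then $-h'\ge ch^{2\theta}$, and
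$$\|\phi(t)-\phi^\infty\|\le Ch(t)^{1-\theta}\le Ct^{-(1-\theta)/(2\theta-1)} .$$
The inequality $\|w\|_{H^k}^2\le\|w\|\|w\|_{H^{2k}}$ completes the proof of (c). ∎

## 5. Proof of Theorem 2

We compute the fifth derivative of the solution map in the direction of a narrow bump.

Let $A\xi=a\xi$ with $|\xi|=1$. Fix a nonzero $b\in C_c^\infty(\mathbb R^3)$ with $0\le b\le1$. For small $r$, regard $b_r=b(\cdot/r)$ as a function on $\mathbb T^3$, and put $\beta(t)=e^{ta\Delta}b_r$. Then
$$0\le\beta\le1,\qquad \|\beta\|_1=O(r^3),\qquad \|\nabla\beta\|^2=O(r).$$

Take the data $\psi+z\xi b_r$ with $z\in\mathbb C$ and $|z|\le z_0$. Here $z_0$ is fixed so small that $\operatorname{Re}f'(\psi_j+\zeta)^2\ge c>0$ for all $j$ and all $|\zeta|\le2z_0$. The linear evolution is $\ell=\psi+z\xi\beta$. All error terms below are uniform in $z$.

Work with $X=L^\infty$ in the ball of radius $r^{3/2}$ about $\ell$ in $Z_{r^2}$. There (9) holds uniformly, and $\|J\|_{L^2(0,r^2)}=O(r^{3/2})$. By (8) and (11), the map $\mathcal T$ takes values within $O(r^2)$ of $\ell$ and has Lipschitz constant $O(r^{3/2})$. Its fixed point $\phi_z$ is therefore holomorphic in $z$, and
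$$\phi_z(t)=\ell(t)+\int_0^te^{(t-t')A\Delta}F(\ell(t'))\,dt'+O(r^{7/2})\quad\text{in }L^\infty,\qquad t\le r^2. \tag{12}$$

In dimension three, $G$ maps $L^2$ to $L^\infty$. It annihilates constants, so $v(\ell)=O(r^{3/2})$. Consequently
$$N_j(\ell)=\partial_jV(\ell)+O(r^{3/2}),\qquad \int f'(\ell_j)^2=f'(\psi_j)^2+O(r^3),$$
$$\int N_j(\ell)f'(\ell_j)=\partial_jV(\psi)f'(\psi_j)+O(r^{3/2}).$$
The gradient integral in (2) equals
$$az^2\xi_j^2\int\big(f''(\psi_j)-12z\xi_j\beta\big)|\nabla\beta|^2 .$$
The leading term of $f'(\ell_j)$ in $z$ is $-6z^2\xi_j^2\beta^2$. So, up to $O(r^{3/2})$, $F_j(\ell)$ is a polynomial in $z$ whose $z^5$ coefficient is
$$72a\,\xi_j^5f'(\psi_j)^{-2}\,\beta^2\int\beta|\nabla\beta|^2 .$$

Take the scalar product of (12) with $\xi$, and apply Cauchy's estimate to the errors. With $c_0=72a\sum_j\xi_j^6f'(\psi_j)^{-2}>0$,
$$\frac1{5!}\,\xi\cdot\partial_z^5\phi_z(r^2)\Big|_{z=0}=c_0\int_0^{r^2}\Big(\int\beta(t)|\nabla\beta(t)|^2\Big)e^{(r^2-t)a\Delta}\big[\beta(t)^2\big]\,dt+O(r^{7/2}).$$

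As $r\to0$, the function $\beta(r^2\tau,ry)$ and its $y$-gradient converge locally uniformly, for $\tau\in[0,1]$, to the whole-space solution $e^{\tau a\Delta}b$ and its gradient. Hence $\int\beta|\nabla\beta|^2\ge cr$ for $t\le r^2$, and $\beta(r^2,x)\ge c$ for $|x|\le r$. By Jensen's inequality, $e^{(r^2-t)a\Delta}[\beta(t)^2]\ge\beta(r^2)^2$. The fifth derivative therefore has size at least $cr^3$ on $\{|x|\le r\}$.

Let $1/p=1/2-s/3$. Then $p<4$, $H^s\subset L^p$, and $\|b_r\|_{H^s}\le Cr^{3/p}$. A $C^5$ solution map would give
$$cr^{3+3/p}\le\big\|\partial_z^5\phi_z(r^2)|_{z=0}\big\|_{H^s}\le C\|b_r\|_{H^s}^5\le Cr^{15/p}.$$
Letting $r\to0$ forces $p\ge4$, a contradiction. ∎

## 6. Extinction and nonexistence

In this section $d=3$. If $u\in H^1$ and $\int f(u)=0$, then $\frac32\|u\|^2=\int u^3\le\|u\|^{3/2}\|u\|_6^{3/2}$. Therefore
$$\|u\|\le C\|u\|_{H^1}^3. \tag{13}$$
The same holds for $1-u$ when $\int f(u)=1$, because $f(1-u)=1-f(u)$.

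**Lemma 7.** *There is $\eta>0$ such that, if $u\in H^2(\mathbb T^3)$, $\int f(u)=0$ and $0<\|u\|_{H^1}\le\eta$, then*
$$\|\Delta u-\lambda f'(u)\|\,\|\nabla u\|\ge\eta\qquad\text{for every }\lambda\in\mathbb R .$$

*Proof.* Put $g=\Delta u-\lambda f'(u)$ and $e=\|\nabla u\|^2$. If the lemma fails, there is a sequence of pairs $(u,\lambda)$ with $u\not\equiv0$, $\int f(u)=0$, $\|u\|_{H^1}\to0$ and $\|g\|\sqrt e\to0$. We suppress the index.

*The multiplier.* By (13), eventually $e>0$ and $\|u\|\le Ce^{3/2}$. Hence $\|g\|\|u\|=o(e)$. The constraint gives $\int f'(u)u=-3\|u\|^2$. Testing the definition of $g$ with $u$ yields
$$3\lambda\|u\|^2=e+o(e). \tag{14}$$
In particular $\lambda\ge ce^{-2}\ge1$ eventually.

*A Hamiltonian on slices.* Relabel the axes so that $\|\partial_3u\|^2\le e/3$, and write $x=(y,x_3)$. Define the following functions of $x_3$:
$$p=\int u^2dy,\qquad a=\int|\partial_3u|^2dy,\qquad b=\int|\nabla_yu|^2dy,$$
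$$H=\tfrac12(b-a)+\lambda\int f(u)\,dy,\qquad D=a+b+\lambda p .$$
Since $u\in H^2$, we have $H\in W^{1,1}$ and $p\in W^{2,1}$. Integration by parts in $y$ and the Cauchy–Schwarz inequality give
$$H'=-\int g\,\partial_3u\,dy,\qquad (p')^2\le4pa,$$
$$\tfrac12p''=a+b+6\lambda p-6\lambda\int u^3dy+\int gu\,dy .$$
By the constraint,
$$\frac e6\le\int H\,dx_3\le\frac e2. \tag{15}$$
The oscillation of $H$ is at most $\|g\|\sqrt e=o(1)$. Therefore $\sup|H|=o(1)$.

*Slices of small mass.* The two-dimensional Gagliardo–Nirenberg inequality and $\lambda\ge1$ give
$$\lambda\int|u|^3dy\le C\lambda p\,(p+b)^{1/2}\le C(\lambda p)^{1/2}D .$$
Fix $\kappa>0$ so that the right side is at most $D/12$ wherever $\lambda p\le\kappa$. On these slices,
$$D\le p''-2\int gu\,dy,\qquad H\le4D .$$

Choose a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes on $[\kappa,\infty)$, equals $1$ on some interval $[0,\kappa']$ with $\kappa'>0$, and satisfies $|t\chi'(t)|\le1/64$. This is possible because $\int_0^\kappa dt/t=\infty$. The function $\chi$ is fixed along the sequence. Integrating by parts in $x_3$,
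$$\int\chi(\lambda p)D\le-\int\lambda\chi'(\lambda p)(p')^2+2\|g\|\|u\|\le\frac1{16}\int a+o(e)\le\frac e{48}+o(e).$$
Hence $\int\chi(\lambda p)H\le e/12+o(e)$.

*The remaining slices.* By Chebyshev's inequality and (14), the set $\{\lambda p>\kappa'\}$ has measure $O(e)$. Since $\sup|H|=o(1)$, we get $\int(1-\chi(\lambda p))H=o(e)$.

Adding the two contributions gives $\int H\le e/12+o(e)$, which contradicts (15). ∎

We also need a Taylor estimate. Let $\psi\in H^2$, let $\|\phi\|_{H^1},\|\psi\|_{H^1}\le R$, and put $w=\phi-\psi$. Then
$$E(\phi)-E(\psi)-\langle P(\psi),w\rangle=\tfrac12\int A\nabla w:\nabla w+\int_0^1\langle N(\psi+\theta w)-N(\psi),w\rangle\,d\theta .$$
By (3), (4) and $H^1\subset L^6$,
$$c\|w\|_{H^1}^2-C_R\|w\|^2\le E(\phi)-E(\psi)-\langle P(\psi),w\rangle\le C_R\|w\|_{H^1}^2. \tag{16}$$

**Proof of Theorem 3.** Let $\phi$ be a strong solution on $[0,T]$ with $\sigma\le1$. In case (a), take the solution of Theorem 1 and $T<T_*$. By (6), $\phi$ is bounded in $H^1$ independently of $T$ and $\phi^0$.

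Put $w=\phi-\psi$ and $I(t)=\int_0^t\|\partial_t\phi\|^2$. From (6) and (16),
$$c\|w(t)\|_{H^1}^2+I(t)\le C\sigma+C\|w(t)\|\le C\sigma+C\sqrt{tI(t)} .$$
Therefore
$$\|w(t)\|_{H^1}^2+I(t)\le C(\sigma+t). \tag{17}$$

Choose $T_0>0$ so small that, if $\sigma,T\le T_0$, the following hold on $[0,T]$:

- $\|w\|_{H^1}\le\eta$;
- $\delta(\phi_j)\ge\delta(\psi_j)/2>0$ for $j\ge2$;
- in case (b), $P_1(\phi)\not\equiv0$.

The last condition can be arranged because $P:H^1\to H^{-1}$ is continuous.

Assume $\sigma,T\le T_0$. Then $\phi_1(t)\not\equiv\omega_1$ for a.e. $t$. In case (a) this holds by regularity. In case (b), at almost every time of the set $\{t:\phi_1(t)\equiv\omega_1\}$ we have $\partial_t\phi_1=0$ and $f'(\phi_1)=0$. Equation (1) would then give $P_1(\phi)=0$, so this set is null.

By Lemma 6, $|\lambda_j|\le C(1+\|\partial_t\phi\|)$ for $j\ge2$. Multiply (1) by $A^{-1}$ and take the first component. Since $\|N(\phi)\|\le C$,
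$$\big\|\Delta\phi_1-(A^{-1})_{11}\lambda_1f'(\phi_1)\big\|\le C(1+\|\partial_t\phi\|).$$
Apply Lemma 7 to $\phi_1$ if $\omega_1=0$, and to $1-\phi_1$ if $\omega_1=1$. Together with (17), it gives
$$\eta^2\le C(\sigma+T)(1+\|\partial_t\phi\|^2)\quad\text{for a.e. }t\in(0,T).$$
Integrating and using (17) again,
$$T\le C_1(\sigma+T)^2\le2C_1\sigma^2+2C_1T^2 .$$

Decrease $T_0$ so that $T_0\le1/(4C_1)$. Then $T\le4C_1\sigma^2$. Choose $\sigma_0\le\min(1,T_0)$ with $4C_1\sigma_0^2<T_0$. Solutions on intervals longer than $T_0$ are then excluded by restricting them to $[0,T_0]$.

This proves (b) and the bound on $T_*$ in (a). By Theorem 1(b), some component becomes pure at $T_*$. It is the first one, because $\delta(\phi_j)$ stays bounded below for $j\ge2$. ∎

**Proof of the Corollary.** Sufficiency is Theorem 1(c). For necessity, by symmetry let $\omega_1\in\{0,1\}$.

Take $\psi_1\equiv\omega_1$ and $\psi_2=c+\cos(2\pi x_1/L_1)$, where $L_1$ is the period in $x_1$. The integral $\int f(\psi_2)$ is a cubic polynomial in $c$, so we can choose $c$ to make it equal $\omega_2$. Then
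$$P_1(\psi)=-\frac\epsilon2\Delta\psi_2-\frac1{2\epsilon}W'(1-\omega_1-\psi_2)$$
is a polynomial of degree exactly three in the cosine, and hence is not identically zero. Theorem 3(b) applies on the relatively open set $\{\sigma<\sigma_0\}$.

This set contains smooth regular data. Take a nonzero $\zeta\in C_c^\infty(\mathbb R^3)$ with $\zeta\ge0$, multiplied by a positive constant so that $3\int\zeta^2=2\int\zeta^3$. Let $\phi^0_2=\psi_2$. Let $\phi_1^0=\zeta(\cdot/r)$ if $\omega_1=0$, and $\phi_1^0=1-\zeta(\cdot/r)$ if $\omega_1=1$. Then $\phi^0\in M_\omega$ is smooth and regular, and $\sigma=O(r)$. ∎

## 7. Proof of Theorem 4

Freezing some components at $0$ or $1$ leaves a system of the same form for the others. The matrices $A$ and $\gamma$ are replaced by principal submatrices, because $G$ annihilates constants. The restriction of $V$ still has a positive quartic part. We may therefore argue by induction on $m$, the case $m=0$ being trivial. If $\phi^0$ has a pure component, the induction hypothesis applies at once. So let $\phi^0$ be regular.

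**Existence.** Take the maximal $H^1$-solution. If $T_*=\infty$, we are done. Otherwise Theorem 1(b) gives a limit in $M_\omega$ with a pure component. By weak lower semicontinuity, its energy is at most $\lim_{t\uparrow T_*}E(\phi(t))$. Continue from this limit by the induction hypothesis. By (6) and Theorem 1(a), the resulting function has the stated regularity and nonincreasing energy.

**Uniqueness.** Let $\phi$ be a solution with extinction, and put $\tau=\min_i\tau_i$. For $T<\tau$, continuity in $L^2$ gives $\phi([0,T])\subset\mathcal K_R$ for some $R$. By (7), $\phi\in L^2(0,T;H^2)$. So $\phi$ agrees with the maximal $H^1$-solution on $[0,\tau)$. By continuity, $\tau=T_*$. If this time is finite, then $\phi(\tau)$ is the limit in Theorem 1(b), and the induction hypothesis gives uniqueness afterwards.

**The gradient-flow inequality.** Let $d=3$. For a.e. $t$, the state $\phi=\phi(t)$ lies in $H^2$, and each component either satisfies its equation or is pure with $\partial_t\phi_i=0$. Fix such a $t$, and let $\psi=\phi+w\in M_\omega$ with $\|w\|$ small. We may assume $E(\psi)\le E(\phi)+1$, so $\psi$ is bounded in $H^1$.

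If the $i$-th equation holds, then (5) and (3) give
$$|\langle P_i(\phi)+\partial_t\phi_i,w_i\rangle|=\Big|\lambda_i\int f'(\phi_i)w_i\Big|\le C\|w\|_3^2\le C\|w\|^{2/3}\|w\|_{H^1}^{4/3}.$$
If $\phi_i$ is pure, then (13) gives
$$|\langle P_i(\phi)+\partial_t\phi_i,w_i\rangle|\le C\|w_i\|\le C\|w\|^{1/3}\|w\|_{H^1}^2 .$$
For small $\|w\|$, these errors total at most $c\|w\|_{H^1}^2+C\|w\|^2$, with $c$ as in (16). Applying (16) at the base point $\phi$ yields
$$E(\psi)\ge E(\phi)-\langle\partial_t\phi,w\rangle-C\|w\|^2 .\qquad∎$$
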